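# Casimir energies of circles and cylinders as limits of polygons: fixing the scale in zeta-function regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zeta-regularized Casimir energy of a circle contains an arbitrary scale $\mu$, while that of a polygon does not. We find the energy of a regular polygon with many sides, for internal and external modes and for Dirichlet and Neumann conditions. The electromagnetic result is the energy of the circle with $\mu=e^{7/4}/8b$, where $b$ is the side length. The same rule holds locally for polygons inscribed in any analytic curve. For a conducting $N$-sided prism in three dimensions, the energy per unit length is that of the circular cylinder minus $N/180\pi a^2$, up to $O(1/N)$. The corresponding expansion is proved in every dimension.

## 1. Introduction

Zeta-function regularization gives a definite vacuum energy for a conducting sphere [1, 2] and for a circular cylinder [3, 4]. The circle behaves differently. Leseduarte and Romeo [1] computed its internal and external zeta functions and found that their poles do not cancel. After discarding the pole, they obtained, for radius $a$,

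$$E^{\rm e.m.}_\circ(\mu)=\frac1a\Big[-\frac5{128}\ln(a\mu)-0.18312\Big].\tag{1.1}$$

Later work added digits and treated other dimensions [5], and met the same pole by another route [6]. A frequency cutoff also produces a logarithm [7]. Since $\mu$ is arbitrary, the constant in (1.1) depends on the subtraction chosen.

A polygon has no such pole, but exact energies are available only for the interiors of a few solvable shapes [8]. For the regular $N$-gon, Oikonomou [9] inserted the large-$N$ expansion of an eigenvalue into the mode sum. He concluded that the energy tends to that of the circle, pole included, and asked whether polygons could supply a circle energy free of the pole. That expansion concerns a fixed eigenvalue, however, and misses the modes whose wavelength is comparable to a side. Convergence of the first three heat coefficients is known [10], but it does not determine the energy.

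In this paper we take the limit with all modes included. For a conducting regular $N$-gon of perimeter $2\pi a$ and side $b$, we prove

$$E^{\rm e.m.}_N=E^{\rm e.m.}_\circ\Big(\mu=\frac{e^{7/4}}{8b}\Big)+O\big(N^{-2}\ln^{3/2}N\big).\tag{1.2}$$

The left side contains no arbitrary scale, so (1.2) answers the question of [9]. We also obtain the two regions separately, prisms in all dimensions, and arbitrary analytic curves in the plane.

Two known tools are combined. One is the Schwarz–Christoffel map, used for polygon eigenvalues in [11]. The other is the conformally invariant Brownian loop measure [12], whose relation to zeta functions is described in [13, 14].

Sect. 2 fixes the definitions. Regular polygons are treated in sect. 3 and general curves in sect. 4. The electromagnetic results are collected in sect. 5. App. A evaluates the leading coefficient, and app. B contains an estimate for conformal maps.

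## 2. Electromagnetism and zeta functions

### 2.1 Conducting wires and prisms

Let $\mathcal C$ be a polygon or an analytic Jordan curve. In $D=2$ space dimensions, the Maxwell field with a perfect conductor on $\mathcal C$ is equivalent to a Neumann scalar [1]. In $D=3$, with the wall $\mathcal C\times\mathbb R$, it splits into a Dirichlet (TM) and a Neumann (TE) scalar. We therefore study a massless scalar with the wall $\mathcal C\times\mathbb R^{D-2}$, for an integer $D\ge2$, and put

$$(\rho,\beta)=\big(1,\tfrac34\big)\ \text{ (Dirichlet)},\qquad(\rho,\beta)=\big(D^2+D-1,\tfrac74\big)\ \text{ (Neumann)}.$$

Let $\Omega$ be the inside (region I) or the outside (region II) of $\mathcal C$, and let $p_t$ be the kernel of $e^{t\Delta}$ on $\Omega$. Define

$$Z(t)=\int_\Omega\Big[p_t(\mathbf x,\mathbf x)-\frac1{4\pi t}\Big]d\mathbf x,\qquad M(s)=\int_0^\infty t^{s/2}Z(t)\frac{dt}t,\qquad\zeta(s)=\frac{M(s)}{\Gamma(s/2)}.\tag{2.1}$$

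The ranges $t<1$ and $t>1$ are continued in $s$ separately, so pure powers of $t$ contribute nothing. In region I, $\zeta(s)$ is the continuation of $\sum\omega^{-s}$. The sum of $Z$ over both regions is the heat trace relative to the empty plane. For a circle, its partial-wave decomposition gives the zeta functions of [1].

Let $z$ be the coefficient of $t^{(D-1)/2}$ in the small-$t$ expansion of $Z$. Near $s=1-D$ one has $M(s)=2z/(s+D-1)+M_0+\dots$. The energy per unit $(D-2)$-volume is defined [15] as the finite part at $s=-1$ of $\frac12\mu^{1+s}(4\pi)^{1-D/2}M(s+2-D)/\Gamma(s/2)$. With $\psi=\Gamma'/\Gamma$, this is

$$E(\mu)=-\tfrac12(4\pi)^{(1-D)/2}\Big[M_0+z\big(2\ln\mu-\psi(-\tfrac12)\big)\Big].\tag{2.2}$$

For a polygon, $z=0$. For a smooth curve of curvature $\varkappa$ in $D=2$ one has [16]

$$z=\frac{\rho}{256\sqrt\pi}\oint\varkappa^2\,dl.\tag{2.3}$$

### 2.2 Heat-kernel bounds

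Our polygons have $N$ sides of length comparable to $1/N$, and angles $\pi+O(1/N)$. Throughout, $N$ is large, and $C,c$ denote positive constants independent of $N$ and of the cutoff introduced below.

The regions are uniformly bi-Lipschitz images of a disk or of its exterior. Nash's inequality [17] therefore gives

$$p_t(\mathbf x,\mathbf x)\le C(1+t^{-1}).\tag{2.4}$$

If two heat problems obey (2.4) and coincide within distance $r$ of $\mathbf x$, then

$$|p_t(\mathbf x,\mathbf x)-\tilde p_t(\mathbf x,\mathbf x)|\le C(1+t^{-1})\,e^{-cr^2/t}.\tag{2.5}$$

This is the usual consequence of finite propagation speed [17]: $e^{t\Delta}$ is a Gaussian average of $\cos(u\sqrt{-\Delta})$, and the times $|u|<r$ cancel in the difference. For region II, wedges and the plane, $1+t^{-1}$ can be replaced by $t^{-1}$ in both bounds. In particular, $Z$ is bounded for $t\ge1$.

We need the three-term expansion for polygons [18] uniformly in $N$. With the area term removed, it reads

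$$Z(t)=z_{-1}t^{-1/2}+z_0+O\big(t^{-1}e^{-c/N^2t}\big),\qquad t\le N^{-2}.\tag{2.6}$$

To see this, cut a boundary collar of width $c/N$ into $N$ cells by perpendiculars at the midpoints of the sides. By (2.5), we may use the free kernel outside the collar and an infinite-wedge kernel in each cell. At distance $r$ from the vertex, the wedge kernel differs from the half-plane kernel of the nearer edge by $O(t^{-1}e^{-cr^2/t})$. The integral of this difference over the whole wedge is independent of $t$, by scaling. The half-plane terms are elementary and have the form (2.6).

### 2.3 A cutoff that reproduces the zeta function

Put $\alpha=(1-D)/2$. Choose a smooth function $\chi$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$, such that

$$\int\chi'(u)\ln u\,du=0,\qquad\int\chi'(u)\,u^{\alpha+n/2}du=0\quad(-2\le n\le D,\ n\ne D-1).\tag{2.7}$$

This is possible because the functions involved, together with $1$, are linearly independent. Set

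$$F(t)=t^\alpha\chi(t/t_0),\qquad t_0=\tau/N^2,\quad 0<\tau\le\tfrac12,\qquad(F,Z)=\int_0^\infty F\,Z\,\frac{dt}t.$$

Integration by parts shows that $\int_0^1Ft^{n/2}dt/t$ equals $1/(\alpha+n/2)$ for the $n$ in (2.7), and equals $-\ln t_0$ for $n=D-1$. Likewise $(F,t^{n/2})=0$ for $n=-2,-1,0$. Comparing with (2.1), we get

$$(F,Z)=M_0-z\ln t_0+O(t_0)\qquad\text{for a smooth curve},\tag{2.8}$$

$$(F,Z)=M(1-D)+O\big(N^{D+1}e^{-c/\tau}\big)\qquad\text{for a polygon}.\tag{2.9}$$

As a majorant we use $\bar F(t)=t^\alpha\min\{1,(t/t_0)^{2-\alpha}\}$. It satisfies

$$|t^jF^{(j)}|\le C_j\bar F,\qquad\bar F(e^ut)\le e^{C|u|}\bar F(t),\qquad(\bar F,1+t^{-1})\le Ct_0^{-(D+1)/2}.\tag{2.10}$$

## 3. Internal and external modes of a regular polygon

### 3.1 Loop representation

Let $w=x+iy$ range over the half-cylinder $x\in\mathbb R/2\pi\mathbb Z$, $y>0$. Map it conformally onto $\Omega$, with $y=\infty$ going to an interior point in region I and to infinity in region II. The Euclidean metric becomes $e^{2\phi}|dw|^2$.

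The loop measure of the flat half-cylinder is $\nu=\int\frac{dT}T\int d^2w\,P^T_{w,w}$. Here $P^T_{w,w}$ is the unnormalized Brownian bridge measure with generator $\Delta$, killed (Dirichlet) or reflected (Neumann) at $y=0$. For a loop $\gamma$ put

$$T_\phi=\int_0^Te^{2\phi(\gamma(u))}du,\qquad\langle f\rangle_\phi=\frac1{T_\phi}\int_0^T(fe^{2\phi})(\gamma(u))\,du.$$

A conformal factor only changes the clock of the Brownian motion. The measure on unrooted, unparametrized loops is unaffected; see [12], and [13, sect. 3] for reflecting boundaries. Almost every loop avoids the vertices and $y=\infty$. Thus $\nu$ is also the loop measure of $\Omega$. Averaging over the root gives, for any set $\mathcal A$ of loops,

$$\int_{\mathcal A}d\nu\,G(T_\phi)\langle f\rangle_\phi=\int_0^\infty\frac{dt}t\,G(t)\int_\Omega f(\mathbf x)\,p_t(\mathbf x;\mathcal A)\,d\mathbf x.\tag{3.1}$$

Here $p_t(\mathbf x;\mathcal A)$ is the part of $p_t(\mathbf x,\mathbf x)$ due to loops in $\mathcal A$. If all such loops travel a distance $r$ from $\mathbf x$, it is bounded by the right side of (2.5), by comparison with the motion killed at that distance.

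Take $G=F$ and $f=1_R$, the indicator of $y<R$. Since $(F,t^{-1})=0$, we obtain

$$(F,Z)=\lim_{R\to\infty}\int d\nu\,F(T_\phi)\langle1_R\rangle_\phi.\tag{3.2}$$

A change $\phi\to\phi+\theta\sigma$ can be estimated loop by loop:

$$\big|\partial_\theta^jF(T_{\phi+\theta\sigma})\big|\le C\,\bar F(T_\phi)\,\big\langle|\sigma|^je^{C|\sigma|}\big\rangle_\phi,\qquad|\theta|\le1.\tag{3.3}$$

Indeed, the derivative is a sum of terms $T^iF^{(i)}(T)$, at $T=T_{\phi+\theta\sigma}$, times products of averages of powers of $\sigma$ with total degree $j$. By Jensen's inequality, both $T_{\phi+\theta\sigma}/T_\phi$ and its inverse are at most $\langle e^{2|\sigma|}\rangle_\phi$. Using (2.10), we are left with a product of $\phi$-averages of nonnegative increasing functions of $|\sigma|$. By Chebyshev's inequality, this is at most the average of their product. The same bound holds, uniformly in $R$, if the factor $\langle1_R\rangle_{\phi+\theta\sigma}$ is included under the derivative.

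### 3.2 The conformal factor

Let the upper sign refer to region I and the lower to region II. The unit circle has $\phi=\mp y$. The Schwarz–Christoffel maps, with derivatives $(1-u^{\pm N})^{\mp2/N}$ in the variable $u=e^{\pm iw}$, give regular polygons with

$$\phi=\pm(\sigma-y),\qquad\sigma=\frac1NS(Nx,Ny),$$

$$S(X,Y)=-2\ln|1-e^{iX-Y}|=2\sum_{k\ge1}\frac{e^{-kY}\cos kX}k.\tag{3.4}$$

Their perimeters are $2\pi\ell(\pm1/N)$, where $\ell(\epsilon)=\Gamma(1-2\epsilon)/\Gamma(1-\epsilon)^2=1+\zeta_R(2)\epsilon^2+\dots$ and $\zeta_R$ is the Riemann zeta function.

The function $S$ has only logarithmic singularities and decays like $e^{-Y}$. Hence

$$\int y^i|\sigma|^je^{C|\sigma|+2y}\,d^2w=O(N^{-i-j-1}),\qquad i\ge0,\ j\ge1,\tag{3.5}$$

and the part with $y>\frac12$ is $O(e^{-cN})$. By (3.1), (3.3) and (3.5), dominated convergence applies to the difference of the expressions (3.2) for the polygon and the circle:

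$$(F,Z_N^\pm-Z_\circ^\pm)=\int d\nu\,U(\pm1),\qquad U(\lambda)=F(T_{\lambda(\sigma-y)})-F(T_{-\lambda y}).\tag{3.6}$$

The internal and external problems are thus two values of one function.

### 3.3 Expansion in $1/N$

Let $y_*$ be the greatest height on a loop. Call the loop *small* if $y_*\le1$ and its flat diameter is at most $1$. Write

$$\varepsilon=N^{-2}\big(\tau^{-(D+1)/2}+\ln N\big).$$

*Loops that are not small.* Use (3.3) with $j=1$ and $\phi=\mp y$, followed by (3.1). Roots with $y>\frac12$ contribute $O(t_0^{-(D+1)/2}e^{-cN})$. From any other root the loop must travel a fixed distance, so (2.5) and (3.5) give $O(N^{-2})$. The total is $O(\varepsilon)$.

*Small loops.* Repeat the proof of (3.3) for $F(T_{\theta\sigma-\eta y})$, taking the flat metric as reference. Each $\eta$-derivative costs a factor $Cy_*$. Since $U$ vanishes when $\sigma=0$, at least one factor of $\sigma$ is always present. For $|\lambda|\le1$ and $J\ge1$ this gives

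$$|U^{(J)}(\lambda)|\le C\bar F(T)\,\big\langle(y_*^{J-1}|\sigma|+|\sigma|^J)e^{C|\sigma|}\big\rangle_0.\tag{3.7}$$

Small loops lift to the half-plane, where the method of images gives $\int y_*^i\,dP^T_{w,w}\le CT^{-1}(y+\sqrt T)^i$. For $J=D+2$, the integral of (3.7) over small loops is therefore at most

$$C\int_0^\infty\frac{dT}{T^2}\,\bar F(T)\Big[N^{-D-3}+N^{-2}\min(1,T)^{(D+1)/2}\Big]=O(\varepsilon).$$

So $U(\pm1)$ may be replaced by its Taylor polynomial of degree $D+1$ at $\lambda=0$.

*The Taylor coefficients.* At $\lambda=0$, (3.7) holds without any restriction on the loop. We extend the integral of $U^{(j)}(0)$ to all half-plane loops, taken modulo translation by $2\pi$. Apart from the negligible roots with $y>\frac12$, the added loops contribute at most

$$CN^{-2}\int_0^\infty T^{\alpha-2}(1+\sqrt T)^{j-1}e^{-c/T}dT.$$

This is $O(N^{-2})$ for $j\le D+1$.

Now rescale by $(X,Y)=(Nx,Ny)$. The $j$th coefficient becomes $N^{D-j}A_j(\tau)$, where

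$$A_j(\tau)=\frac1{j!}\int d\nu\;\partial_\lambda^j\Big[F_\tau(T_{\lambda(S-Y)})-F_\tau(T_{-\lambda Y})\Big]_{\lambda=0},\qquad F_\tau(t)=t^\alpha\chi(t/\tau).\tag{3.8}$$

The integral runs over half-plane loops modulo $X\to X+2\pi$. It depends neither on $N$ nor on the region. Also $A_1=0$, because $S$ has zero mean in $X$.

Write $M_N^\pm$ for the value $M(1-D)$ of the polygon, and $M_0^\pm,z^\pm$ for the constants of the unit circle. With (2.8) and (2.9), we have shown that

$$M_N^\pm=M_0^\pm-z^\pm\ln\frac\tau{N^2}+\sum_{j=2}^{D+1}(\pm1)^jA_j(\tau)N^{D-j}+O\big(\varepsilon+N^{D+1}e^{-c/\tau}\big).\tag{3.9}$$

### 3.4 Removal of the cutoff

The left side of (3.9) does not depend on $\tau$, and this forces the coefficients to converge. Put $\tilde A_j=A_j-\delta_{jD}(\pm1)^Dz^\pm\ln\tau$. Subtract (3.9) at $\tau'\in[\tau/2,\tau]$ from (3.9) at $\tau$. Evaluate the difference at

$$N=n,2n,\dots,Dn,\qquad n=\big\lceil e^{c/(D+3)\tau}\big\rceil.$$

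This gives a fixed Vandermonde system for the $D$ numbers $n^{D-j}[\tilde A_j(\tau)-\tilde A_j(\tau')]$, with right side $O(n^{-2}\tau^{-(D+1)/2})$. Since $D-j\ge-1$, each difference $\tilde A_j(\tau)-\tilde A_j(\tau')$ is exponentially small in $1/\tau$.

Sum over dyadic values of $\tau$ and compare the two signs. We find $z^-=(-1)^Dz^+$ and, for some constants $a_j$,

$$A_j(\tau)=a_j+\delta_{jD}\,z^+\ln\tau+O(e^{-c/\tau}).\tag{3.10}$$

Taking $1/\tau$ to be a large multiple of $\ln N$ in (3.9) now gives

$$M_N^\pm=M_0^\pm+2z^\pm\ln N+\sum_{j=2}^{D+1}(\pm1)^ja_jN^{D-j}+O\big(N^{-2}\ln^{(D+1)/2}N\big).\tag{3.11}$$

App. A shows that $a_2$ is the finite part at $s=1-D$ of

$$m(s)=\rho(s)\,2^{s-3}\,\frac{\Gamma(1-\frac s2)\,\Gamma(\frac{s-3}2)}{\Gamma(\frac{3-s}2)}\,\zeta_R(1+s).\tag{3.12}$$

Here $\rho(s)=1$ for Dirichlet and $\rho(s)=s^2-3s+1$ for Neumann conditions, so that $\rho(1-D)=\rho$. For $D=2$, the Laurent expansion at $s=-1$ is

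$$m(s)=-\frac{2z^+}{s+1}+a_2+\dots,\qquad z^+=\frac{\rho\sqrt\pi}{128},\qquad a_2=z^+\Big[2\ln\frac{e^\beta}{16\pi}-\psi(-\tfrac12)\Big].\tag{3.13}$$

For $D\ge3$, $m$ is regular at $1-D$, and its value follows from the functional equation of $\zeta_R$.

Finally, rescaling the polygons to perimeter $2\pi$ multiplies (3.11) by $\ell(\pm1/N)^{D-1}$. This factor is $1+O(N^{-2})$ and is a power series in $\pm1/N$. It preserves both the form of the expansion and the coefficient $a_2$. By (2.2), we have proved the following.

**Theorem 1.** *Let $D\ge2$, with Dirichlet or Neumann conditions. Let $E_N^\pm$ be the internal and external energies for a regular $N$-gon of perimeter $2\pi$, and $E_\circ^\pm(\mu)$ those for the unit circle. There are constants $c_j$, the same for both regions, such that*

$$E_N^\pm=E_\circ^\pm(\mu=N)+\sum_{j=2}^{D+1}(\pm1)^jc_jN^{D-j}+O\big(N^{-2}\ln^{(D+1)/2}N\big).\tag{3.14}$$

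*For $D=2$ one has $c_2=\frac\rho{256}(\ln16\pi-\beta)$. For $D\ge3$,*

$$c_2=-\rho\,\frac{\Gamma(\frac{D+1}2)^2\,\Gamma(\frac{D-1}2)\,\zeta_R(D-1)}{2^D\pi^{3(D-1)/2}\,D(D+2)\,D!}.\tag{3.15}$$

## 4. Polygons inscribed in a general curve

Now let $D=2$. Let $\mathcal C$ be an analytic Jordan curve with a smooth regular parametrization $\mathbf r(v)$, $v\in\mathbb R/2\pi\mathbb Z$. Let $P_N$ be the polygon with vertices $\mathbf r(2\pi j/N)$. Its local side length is $b=2\pi|\mathbf r'|/N$ to leading order.

We take $\tau=\ln^{-2}N$. The symbol $\lesssim$ denotes a bound up to a constant and a power of $\ln N$.

### 4.1 The conformal factor

Let $\Psi$ be the conformal map of sect. 3.1 for either side $\Omega$ of $\mathcal C$, so that $\phi=\ln|\Psi'|$. Define $v(x)$ by $\mathbf r(v(x))=\Psi(x)$, with the orientation chosen so that $v'>0$. Put

$$n(x)=Nv'(x),\qquad K(x)=\varkappa\,e^{\phi(x,0)},$$

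where $\varkappa>0$ when $\mathcal C$ bends towards $\Omega$.

Write the conformal factor of $P_N$ as $\phi+\sigma$, with $\sigma$ harmonic. A dilation of $P_N$ by $1+O(N^{-2})$ makes $\sigma$ vanish at $y=\infty$, and its effect is far below our final error. App. B proves the following:

1. The boundary values of $\sigma$ have $L^2$ norm $O(1/N)$, and $\int_{y<1}|\sigma|\lesssim N^{-2}$.
2. For $y\ge1$, $\sigma=O(N^{-2}e^{-y})$ in region I and $\sigma=O(N^{-2}e^{-2y})$ in region II.
3. For $j=2,3$, one has $\int_\Omega|\sigma|^je^{C|\sigma|}=O(N^{-j-1})$.
4. The function $\sigma_*=(K/n)\,S(Nv,ny)\,1_{y<1}$ satisfies $\|\sigma-\sigma_*\|_{L^2(\Omega)}=O(N^{-2})$.

Expand (3.2) to second order in $\sigma$. By (3.3) and item 3, the remainder is $O(t_0^{-3/2}N^{-4})\lesssim N^{-1}$. By dominated convergence, the second-order term tends, as $R\to\infty$, to

$$Q(\sigma)=2\int d\nu\,\Big[T_\phi F'(T_\phi)\langle\sigma^2\rangle_\phi+T_\phi^2F''(T_\phi)\langle\sigma\rangle_\phi^2\Big].\tag{4.1}$$

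### 4.2 First order

The first-order integrand equals $2T_\phi F'(T_\phi)\langle\sigma1_R\rangle_\phi$, except on loops that cross $y=R$. Those loops contribute nothing as $R\to\infty$. In region I this follows by dominated convergence. In region II it follows from (2.5) and $\sigma=O(|\mathbf x|^{-2})$, which give $O(e^{-R})$ at fixed $N$. Since $\int F'\,dt/t=0$, the first-order term is

$$L=2\int_0^\infty F'(t)\,I(t)\,dt,\qquad I(t)=\int_\Omega\sigma\Big[p_t(\mathbf x,\mathbf x)-\frac1{4\pi t}\Big]d\mathbf x.$$

For $t,y\le1$, the standard expansion near a smooth boundary [19] reads

$$e^{2\phi}\Big[p_t(\mathbf x,\mathbf x)-\frac1{4\pi t}\Big]=t^{-1}f_0(x,y/\sqrt t)+t^{-1/2}f_1(x,y/\sqrt t)+O(1).$$

The $f_i$ are smooth and, with their derivatives, decrease rapidly in the second variable.

Insert $\sigma=\sum\hat\sigma_ke^{ikx-|k|y}$, where $\hat\sigma_k=O(1/N)$, and expand $e^{-|k|y}$ in $y$. The sums over $k$ converge because the $f_i$ are smooth in $x$. Using items 1 and 2, we find for $t\le1$

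$$I(t)=d_0t^{-1/2}+d_1+O\big(\sqrt t/N+N^{-2}\ln N\big),\qquad d_0,d_1=O(1/N).$$

For $t\ge1$, (2.5) gives $|I|\lesssim N^{-2}$. The function $F'$ integrates to zero against $t^{-1/2}$ and against $1$, and $\int|F'|\,dt\lesssim N$. Hence $|L|\lesssim N^{-1}$.

### 4.3 Second order

By (3.1) and the Cauchy–Schwarz inequality, $Q$ is a quadratic form of norm $\lesssim N^3$ on $L^2(\Omega)$. Also $\|\sigma\|_{L^2}=O(N^{-3/2})$. Put $\delta=N^{-4/5}$. We make four replacements.

(a) Replace $\sigma$ by $\sigma_*$. By item 4, the error is $\lesssim N^{-1/2}$.

(b) Keep only the harmonics $k\le N^{1/5}$ in (3.4). The omitted part of $\sigma_*$ has norm $O(N^{-3/2-1/5})$, so the error is $\lesssim N^{-1/5}$. After this, $|S|\lesssim1$ and $|\nabla S|\lesssim N^{1/5}$.

(c) Keep only loops with $y_*\le2\delta$ and flat diameter at most $\delta$. The function $\sigma_*$ is smaller than any power of $1/N$ for $y>\delta$. So (3.1) and (2.5) bound the error by $CN^{-3}\delta^{-3}=CN^{-3/5}$.

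(d) Let $x_j$ be the points where $Nv=2\pi j$, and put $n_j=2\pi/(x_{j+1}-x_j)$. For loops whose root, in the flat parametrization, has $x\in[x_j,x_{j+1})$, replace

$$\phi\to\phi(x_j,0),\qquad\sigma_*\to\frac{K(x_j)}{n_j}\,S\big(n_j(x-x_j),\,n_jy\big).$$

The change in $\phi$ is $O(\delta)$. The arguments of $S$ change by $O(N\delta^2)$, so $\sigma_*$ changes by $\lesssim N^{-7/5}$, while $|\sigma_*|\lesssim N^{-1}$. The retained loops have $\int\bar F(T)\,d\nu\lesssim N^3\delta$. The total error is therefore $\lesssim N^{-1/5}$.

In each frozen problem, restore the omitted loops and harmonics. The estimates in (b) and (c) apply again, now on the half-plane. Each frozen problem is then a rescaled copy of the one defining $A_2$.

With $b_j=2\pi e^{\phi(x_j,0)}/n_j$, its unit of length is $b_j/2\pi$ and the amplitude of $S$ is $\varkappa_jb_j/2\pi$. Since $\alpha=-\frac12$, it contributes $(\varkappa_j^2b_j/2\pi)\,A_2(4\pi^2t_0/b_j^2)$. These terms form a Riemann sum, and (3.10) gives

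$$Q(\sigma)=\oint\frac{\varkappa^2}{2\pi}\Big[a_2+z^+\ln\frac{4\pi^2t_0}{b^2}\Big]dl+O(N^{-1/6}).$$

By (2.3), the $\ln t_0$ here cancels the one in (2.8). Inserting (3.13) into (2.2) completes the proof of our second result.

**Theorem 2.** *Let $D=2$. In either region, with Dirichlet ($\rho=1$, $\beta=\frac34$) or Neumann ($\rho=5$, $\beta=\frac74$) conditions,*

$$E(P_N)=E_{\mathcal C}(\mu)-\frac\rho{512\pi}\oint_{\mathcal C}\varkappa^2\,\ln\frac{e^\beta}{8\mu b}\;dl+O(N^{-1/6}).\tag{4.2}$$

The right side is independent of $\mu$. In effect, the scale takes the local value $e^\beta/8b$ at each point of the curve.

## 5. Discussion

### 5.1 $D=2$

In (3.14), the constant $c_2$ shifts $\mu$ from $N$ to $e^\beta N/16\pi$. For general radius this is $e^\beta/8b$. The terms $\pm c_3/N$ cancel between the two regions, and (1.2) follows. Equivalently, the constant in (1.1) is

$$\lim_{N\to\infty}\Big[aE_N^{\rm e.m.}+\frac5{128}\Big(\ln\frac N{16\pi}+\frac74\Big)\Big]=-0.18312\ldots$$

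Table 1 gives the decomposition. Its decimals are the published circle values [1, 5] plus the closed form of $c_2$.

| $aE_N$ | Dirichlet | Neumann (e.m.) |
|---|---|---|
| region I | $-\frac1{256}\ln N+0.01730$ | $-\frac5{256}\ln N-0.13001$ |
| region II | $-\frac1{256}\ln N+0.00812$ | $-\frac5{256}\ln N+0.03155$ |
| I + II | $-\frac1{128}\ln N+0.02542$ | $-\frac5{128}\ln N-0.09846$ |

*Table 1. Energy of a regular $N$-gon of perimeter $2\pi a$. The remainder is $O(1/N)$ for one region and $O(N^{-2}\ln^{3/2}N)$ for the sum.*

The internal Dirichlet energy is positive for the equilateral triangle and the square, and it was suggested in [9] that all regular polygons share this sign. The first entry shows that it is negative for all sufficiently large $N$.

### 5.2 $D=3$ and higher dimensions

For $D=3$, (3.15) gives $c_2=-\rho/4320\pi$, with $\rho=1$ for TM modes and $\rho=11$ for TE modes. Adding both regions and both polarizations, the energy per unit length of a conducting prism is

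$$E_N^{\rm e.m.}=\frac1{a^2}\Big[-\frac N{180\pi}-0.01356\ldots+O(1/N)\Big].\tag{5.1}$$

The constant is exactly the energy of the circular cylinder [3, 4]. The prism energy itself does not converge to it, because each edge contributes $-1/180\pi a^2$ in the limit.

The same pattern holds in every odd $D$. The scale $\mu$ cancels because $z^-=-z^+$, and only odd powers of $N$ survive when the two signs in (3.14) are added. The zeta-regularized energy of the round wall is then the constant term in the large-$N$ expansion. For even $D$, the logarithms of the two regions add.

### 5.3 Ending comments

The residues of (3.12) provide three checks against independently known heat coefficients:

- At $s=1$ they reproduce the perimeter excess $2\pi\zeta_R(2)/N^2$ of the polygons (3.4), with the correct sign for each boundary condition.
- At $s=0$ the residue $\frac13$ reproduces, to leading order, the excess $1/6(N-2)$ of the interior corner term over the disk value $\frac16$.
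- At $s=-1$ they cancel the poles found in [1], including the Neumann-to-Dirichlet ratio $5$.

All energies here are zeta-regularized, so they omit the cutoff-dependent perimeter and corner energies of a material wall. The coefficients $c_j$ with $j\ge3$ are determined by (3.8) and (3.10) but have not been evaluated. Polyhedra approaching a sphere are not covered, since the method relies on conformal maps of the cross-section.

## A. Appendix: the second-order coefficient

This calculation is a conformal-coordinate counterpart of second-order perturbation theory for a deformed mirror [20].

In (3.8) with $j=2$, translation invariance in $X$ removes the terms linear in $S$ and the products of different harmonics. Let $S_k=e^{-kY}\cos kX$. Taking traces on the half-plane per unit length, define

$$G_1(T)={\rm Tr}\,(S_k^2e^{T\Delta})-\frac1{16\pi kT},\qquad G_2(T)=\int_0^T{\rm Tr}\,(S_ke^{u\Delta}S_ke^{(T-u)\Delta})\,du-\frac1{16\pi k}.$$

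The subtracted terms integrate to zero against $F_\tau'$ and $F_\tau''$ respectively. Therefore

$$A_2(\tau)=\sum_{k\ge1}\frac{8\pi}{k^2}\cdot2\int_0^\infty\big(F_\tau'G_1+F_\tau''G_2\big)\,dT.\tag{A.1}$$

By the method of images and scaling, $TG_1$ and $G_2$ are $O(\min(\sqrt T,1/k))$. Hence (A.1) converges absolutely when $F_\tau$ is replaced by $T^{s/2}$ with $1<{\rm Re}\,s<2$. Call the result $m(s)$. Writing the powers of $T$ as Laplace integrals gives

$$m(s)=\sum_k\frac{8\pi}{k^2}\,\frac2{\Gamma(-s/2)}\int_0^\infty\xi^{-s-1}W_k\,d\xi,\qquad W_k=2\int_0^\infty e^{-\xi^2T}(\xi^4G_2-\xi^2G_1)\,dT.\tag{A.2}$$

Let $\iota=-1$ for Dirichlet and $\iota=+1$ for Neumann conditions. Put

$$q=\sqrt{p^2+\xi^2},\qquad q'=\sqrt{(p+k)^2+\xi^2},\qquad\Lambda=k+q+q'.$$

At tangential momentum $p$, the resolvent kernel is $(e^{-q|Y-Y'|}+\iota e^{-q(Y+Y')})/2q$. Integrating over $Y$ and $Y'$, and using the symmetry $p\to-p-k$, we get

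$$W_k=\int\frac{dp}{4\pi}\Big\{\frac{\xi^4}{2qq'\Lambda}\Big[\frac1k+\frac1\Lambda+\frac{2\iota}{k+q}\Big]-\frac{\iota\,\xi^2}{2q(k+q)}\Big\}-\frac{\xi^2}{8\pi k}.$$

The identity $2k\xi^2=(q+p)(q+k-q')\Lambda$ turns the coefficient of $\iota$ in the braces into

$$\frac{\xi^2}{2k}\Big[\frac1{q'}-\frac1q+\frac{p+k/2}{qq'}-\frac p{q(k+q)}\Big]-\frac{\xi^2}{4qq'}.$$

The square bracket integrates to zero over $p$. Its first two terms cancel after a shift, and its last two are odd about $-k/2$ and $0$. Thus

$$W_k=\int\frac{dp}{8\pi qq'}\Big[\frac{\xi^4}{k\Lambda}+\frac{\xi^4}{\Lambda^2}-\frac{\iota\,\xi^2}2\Big]-\frac{\xi^2}{8\pi k}.\tag{A.3}$$

Introduce elliptic coordinates by $q+q'=ku$ and $q'-q=kv$. Then $\xi=\frac k2\sqrt{(u^2-1)(1-v^2)}$ and $dp\,d\xi/qq'=k\,du\,dv/2\xi$. The integrals factor into beta functions:

$$\int_0^\infty d\xi\int dp\,\frac{\xi^{2r-1}}{qq'\Lambda^j}=2^{-j}k^{2r-1-j}\,B(\tfrac12,r)\,B(r,j+1-2r).$$

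The three terms in the bracket of (A.3) have $(r,j)=(2-\frac s2,1)$, $(2-\frac s2,2)$ and $(1-\frac s2,0)$. The first converges for $2<{\rm Re}\,s<4$. The subtraction of its leading behaviour, $\xi^2/8\pi k$, continues it to our strip. By the duplication formula, the $k$th term of (A.2) is

$$k^{-1-s}\,2^{s-3}\,\frac{\Gamma(1-\frac s2)\Gamma(\frac{s-3}2)}{\Gamma(\frac{3-s}2)}\cdot\frac{(1-s)(2-s)+\iota\,s(s-3)}2.$$

Summing over $k$ gives (3.12).

It remains to return to $F_\tau$. Put $s_0=1-D$ and $\hat\chi(r)=\int\chi'(u)u^rdu$. Mellin inversion gives

$$A_2(\tau)=\frac1{2\pi i}\int_{{\rm Re}\,s=3/2}m(s)\,\tau^{(s_0-s)/2}\,\hat\chi\Big(\frac{s_0-s}2\Big)\frac{ds}{s-s_0}.$$

The integrand decreases rapidly on vertical lines, so we can move the contour to the left. The only poles of $m$ there are $s=1,0,-1$, since the trivial zeros of $\zeta_R$ cancel the others. By (2.7), $\hat\chi$ cancels each of these that differs from $s_0$. Also $\hat\chi(0)=1$ and $\hat\chi'(0)=0$.

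For $D\ge3$, the residue at $s_0$ is $m(s_0)$. For $D=2$, it is the finite part of $m$ plus $z^+\ln\tau$. The remaining integral vanishes as $\tau\to0$. Comparison with (3.10) identifies $a_2$ as claimed.

## B. Appendix: conformal map of an inscribed polygon

Since $\mathcal C$ is analytic, $\Psi$ extends conformally across $y=0$, and $\Psi''/\Psi'$ is bounded. The preimage of $P_N$ is a graph $y=h(x)$. The function $h$ vanishes at each $x_j$, and $h''=-K+O(1/N)$ between these points. Thus $h'=O(1/N)$, and the Fourier series of a parabola gives

$$h=h_0+O(N^{-3}),\qquad h_0=\frac K{n^2}\Big[\frac{\pi^2}3-2\sum_{k\ge1}\frac{\cos kNv}{k^2}\Big].$$

Let $w+g(w)$ map the half-cylinder conformally onto $\{y>h(x)\}$, with $g$ bounded and ${\rm Re}\,g(i\infty)=0$. The functions ${\rm Im}\,g$ and $\arg(1+g')$ are bounded and harmonic. Their boundary values are $h$ and $\arctan h'$, both taken at $x+{\rm Re}\,g$ [21]. They are therefore $O(N^{-2})$ and $O(N^{-1})$ everywhere.

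M. Riesz's theorem on conjugate functions now gives, on every horizontal line and for $2\le p<\infty$,

$$\|g\|_p\le Cp\,N^{-2},\qquad\|\ln(1+g')\|_p\le Cp\,N^{-1}.$$

The second bound also controls any fixed exponential moment of $\ln|1+g'|$. The interior gradient estimate for ${\rm Im}\,g$ gives $|g'|\le CN^{-2}/y$.

The conformal factor of the polygon is $\phi+\sigma$, with

$$\sigma=\ln|1+g'|+\ln\Big|\frac{\Psi'(w+g)}{\Psi'(w)}\Big|.$$

The last term is $O(|g|)$. The value of $\sigma$ at $y=\infty$ is $O(N^{-2})$, and the dilation of sect. 4.1 removes it. On horizontal lines with $y\le1$ we then have

$$\|\sigma\|_p\le C_p\min(N^{-1},N^{-2}/y).$$

For $y\ge1$ the Fourier modes of $\sigma$ decay at least like $e^{-y}$. In region II the first mode is absent, because the derivative of an exterior map $f(u)$ has no $1/u$ term. These bounds and Hölder's inequality prove items 1–3.

For item 4, it suffices by item 2 to work in $y<1$. There the bounds above show that $\sigma$ differs from ${\rm Re}\,g'=\partial_y{\rm Im}\,g$ by $O(N^{-2})$ in $L^2$. Also $\sigma_*=\partial_yH$ there, where

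$$H=-\frac{2K}{n^2}\sum_{k\ge1}\frac{e^{-kny}\cos kNv}{k^2}.$$

On the boundary, ${\rm Im}\,g-H=\pi^2K/3n^2+e$, with $e=h(x+{\rm Re}\,g)-h_0(x)$. We have $\|e\|_2=O(N^{-3})$ and $\|e'\|_2=O(N^{-1})$. By interpolation, the boundary value of ${\rm Im}\,g-H$ has Sobolev $H^{1/2}$ norm $O(N^{-2})$.

In $\Delta H$ the leading terms cancel because $n=Nv'$. Termwise differentiation leaves $|y\,\Delta H|\le CN^{-2}e^{-cNy}$. Subtract the harmonic extension of the boundary value and apply Hardy's inequality to the rest. This yields

$$\|\nabla({\rm Im}\,g-H)\|_{L^2}\le C\big(N^{-2}+\|y\,\Delta H\|_{L^2}\big)=O(N^{-2}),$$

which proves item 4.
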